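\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\End}{End}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Coverings of K3 surfaces by squares of curves]
{Coverings of elliptic K3 surfaces with full level-$2$ structure by squares of curves}
\author{Claude}
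\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every elliptic K3 surface with full level-$2$ structure is
covered by the square of a curve. These surfaces have six moduli and generic
Picard number $14$, and they include the four-dimensional families of Paranjape
and of Ingalls, Logan and Patashnick. For the general surface the curve has
genus at most $913$; it is obtained by applying a half-spin representation to
the intersection matrix of a set of vanishing cycles. It follows that every
complex projective K3 surface of Picard number $17$ is isogenous to one covered
by the square of a curve, and is itself so covered if the odd part of its
discriminant is cube-free. We also cover all K3 surfaces with $15$ nodes and a
primitive polarization of degree $2d$, where $d\not\equiv0,4,7\pmod 8$.
\end{abstract}
\maketitle

\section{Statement of results}\label{sec:results}

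By the construction of Kuga and Satake \cite{KS}, the transcendental Hodge
structure of a complex projective K3 surface $X$ occurs in the tensor square of
a Hodge structure of weight one. The most concrete explanation for this would
be a dominant rational map $C\times C\dashrightarrow X$ with $C$ a curve. Such
maps exist for Kummer surfaces, and it is conjectured that they do not exist
for a very general K3 surface; see \cite[Section 3]{CG}.

Paranjape \cite{Pa} found such a map, with $C$ of genus $5$, for the double
plane branched along six general lines. Ingalls, Logan and Patashnick
\cite[Theorem 1.4]{ILP} found one, with $C$ of genus $7$, for the general K3
surface polarized by a certain lattice $L_1$ of rank $16$. They deduced the
corresponding statement up to isogeny for the general sextic K3 surface with
$15$ nodes, one of the families of Garbagnati and Sarti \cite{GS}. Both
constructions have four moduli, and in both the K3 surface has an elliptic
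fibration with full level-$2$ structure, meaning that its Mordell--Weil group
contains $(\Z/2\Z)^2$.

In this paper we prove that this last property alone is enough. We obtain
coverings of:
\begin{enumerate}
\item every member of a six-dimensional family of generic Picard number $14$,
 in every characteristic other than $2$ (Theorem \ref{thm:main});
\item all K3 surfaces of Picard number $17$ that satisfy a local condition at
 odd primes, and all of them up to isogeny (Theorems \ref{thm:17} and
 \ref{thm:isog});
\item the $15$-nodal K3 surfaces of infinitely many degrees, including $6$,
 with no isogeny and no genericity assumption (Theorem \ref{thm:nodes}).
\end{enumerate}
We have not been able to remove the local condition in (2). The difficulty is
explained in Remark \ref{rem:limits}.

The precise statements require some terminology.

\begin{defn}
A surface is \emph{covered} by $Y$ if it is the target of a dominant rational
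map from $Y$. It is \emph{covered in genus $g$} if it is covered by a product of
two smooth projective curves, each of genus at most $g$. It is then also
covered by the square of any curve that covers both factors. As in \cite{ILP},
two K3 surfaces are \emph{isogenous} if they are joined by a chain of dominant
rational maps of K3 surfaces, in either direction.
\end{defn}

We write $T(X)$ for the transcendental lattice, $\HH$ for the hyperbolic plane,
and $I_{m,n}$ for $\langle1\rangle^m+\langle-1\rangle^n$. The lattice $L(n)$ is
$L$ with its form multiplied by $n$. All K3 surfaces are projective.

\begin{thm}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic not $2$. Every K3
surface over $k$ that has an elliptic fibration with full level-$2$ structure is
covered by the square of a curve. In characteristic $0$ every such surface is
covered in genus $913$, and the general one is covered by the square of a curve
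of genus at most $913$.
\end{thm}

\begin{thm}\label{thm:17}
Let $X$ be a complex K3 surface of Picard number $\rho\ge17$. If $\rho=17$,
assume that $T(X)\otimes\mathbb F_p$ contains a hyperbolic plane for every odd
prime $p$; this is automatic when $p^3\nmid\det T(X)$. Then $X$ is covered in
genus $913$.
\end{thm}

\begin{thm}\label{thm:isog}
A complex K3 surface $X$ is isogenous to one covered in genus $913$ whenever
$T(X)\otimes\Q$ embeds isometrically in $I_{2,6}\otimes\Q$. Every complex K3
surface of Picard number $17$ covers a K3 surface that is covered in genus
$913$.
\end{thm}

\begin{thm}\label{thm:nodes}
Let $X$ be a complex K3 surface containing $15$ disjoint smooth rational curves.
Suppose that they are orthogonal to a primitive class $h\in\Pic X$ with
$h^2=2d>0$ and $d\not\equiv0,4,7\pmod8$. Then $X$ is covered in genus $913$. In
particular this holds for every sextic K3 surface in $\PP^4$ with $15$ ordinary
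double points.
\end{thm}

The family in Theorem \ref{thm:main} contains the five-dimensional family of
Picard number $15$ left open at the end of \cite[Section 2]{ILP}. Some family of
Picard number below $16$ is needed for a uniform treatment of Picard number
$17$: it is shown in \cite[Section 5]{ILP} that finitely many families of Picard
number $16$ cannot account for all such surfaces, even up to isogeny. On the
other hand, our curves have much larger genus than those of \cite{Pa,ILP}.

Much more is now known about correspondences than about coverings. Floccari
\cite{Fl} proved that the Kuga--Satake correspondence is algebraic for
infinitely many families of Picard number $16$, and Floccari and Fu \cite{FF}
proved that infinitely many such families have abelian Chow motive.
Algebraicity has since been announced for the surfaces in the first assertion
of Theorem \ref{thm:isog} \cite{O1}, and then for all K3 surfaces \cite{O2}.
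These statements do not provide a dominant map, and we do not use them. Special
K3 surfaces of small Picard number, such as isotrivial elliptic surfaces, are
covered by products of curves. However, we know of no published covering of the
general member of a complete lattice-polarized family of dimension greater than
four.

From \cite{Pa,ILP} we take the idea of mapping $C$ to an elliptic curve $E$ and
using the sum map $C\times C\to E$ to cover an elliptic surface over $E$. We do
not construct that surface as a quotient by a finite group. Instead we find its
local system in the cohomology of the fibres of the sum map. The linear algebra
used for this is that of the Stokes matrices of a Fourier transform
\cite{DHMS,KKP}. That convolution corresponds to tensor product goes back to
\cite{ST,Ga,Ka}, and the use of a spin representation is suggested by
\cite{KS}. The passage from one K3 surface to another follows Nikulin
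\cite{Ni91} and Ma \cite{Ma}.

The paper is arranged as follows. Section \ref{sec:local} constructs a local
system with finite monodromy and studies its convolution square. Section
\ref{sec:curves} turns this into a covering and proves Theorem \ref{thm:main}.
Section \ref{sec:scope} proves Theorems \ref{thm:17} and \ref{thm:isog} and
describes the limits of the method. Section \ref{sec:nodes} treats surfaces
with $15$ nodes.

\section{The construction in terms of local systems}\label{sec:local}

In this section all vector spaces and local systems are over $\Q$.

\subsection{Triangular pairs}

\begin{defn}
A \emph{triangular pair} is a finite-dimensional graded vector space
$M=\bigoplus_{\nu\in\R}M_\nu$ with automorphisms $A,B$ such that $A$ preserves
every $M_{<r}$ and $B$ preserves every $M_{>r}$. The \emph{weights} are the
$\nu$ with $M_\nu\neq0$. A \emph{subpair} is a graded subspace stable under $A$
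and $B$. A tensor product of pairs carries the total grading and the operators
$A\otimes A$ and $B\otimes B$. We put
\[
 \Delta=A-B,\qquad N=A^{-1}B-1=-A^{-1}\Delta,
\]
and say that $M$ is \emph{trivial at infinity} if $N^2=0$.
\end{defn}

Let $\pi_\nu$ be the projection onto $M_\nu$. If $r\in\R$ is not a weight, put
\[
 p(r)=\sum_{\nu>r}\pi_\nu,\qquad \bar p(r)=1-p(r),\qquad
 G(r)=p(r)A+\bar p(r)B .
\]
Triangularity says that $pA\bar p=\bar pBp=0$. Hence $G$ is invertible and
\begin{equation}\label{eq:G}
 Gp=pG=pA,\qquad G\bar p=\bar pG=\bar pB .
\end{equation}

Define a local system $\cF(M)$ on the complement of the weights in $\C$ as
follows. It is constant with fibre $M$ on each of the closed upper and lower
half-planes. We call these trivializations the \emph{upper} and \emph{lower
frames}. At a real point $r$, the vector $m$ in the upper frame is identified
with $G(r)m$ in the lower frame. Every $G(r)$ agrees with $A$ on $\ker\Delta$.
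So $\ker\Delta$ in the upper frame and $A\ker\Delta$ in the lower frame form a
constant subsystem. Let $\cL(M)$ be the quotient by it.

\begin{lemma}\label{lem:mon}
Suppose that $M$ has a homogeneous basis $(e_i)$ in which $B=\pm A^T$, and that
$A-1$ strictly lowers weights. In the upper frame, the anticlockwise monodromy
about $\nu$ is
\[
 m\longmapsto m\pm\sum_{e_i\in M_\nu}(e_i^T\Delta m)\,e_i .
\]
If $e_i\in M_\nu$ is carried to the lower frame just to the right of $\nu$, it
becomes $\pm e_i$.
\end{lemma}

\begin{proof}
Let $G_-,G_+$ be the values of $G$ just to the left and right of $\nu$. Then
$G_+=\pm1$ on $M_\nu$ and $G_--G_+=\pi_\nu\Delta$. The monodromy is
$G_+^{-1}G_-=1\pm\pi_\nu\Delta$.
\end{proof}

The monodromy of $\cF(M)$ on a large clockwise circle is $1+N$. So if $M$ is
trivial at infinity, then $\cL(M)$ is constant outside any real segment
containing the weights. Let $E$ be the quotient of $\C$ by a lattice, and
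suppose that a disc containing this segment embeds in $E$. Then $\cL(M)$ extends
uniquely from the disc to a local system $\cL_E(M)$, on the complement of the
weights in $E$, that is constant outside the segment.

\subsection{Convolution on an elliptic curve}

Let $\Sigma$ be a triangular pair that is trivial at infinity. Suppose that its
set of weights $Z$ lies in the interior of $\ell=[-R,R]$, and that the disc
$|z|<5R$ embeds in $E$. Put $\cS=\cL_E(\Sigma)$ and
$E^\circ=E\setminus(Z+Z)$. For $z\in E^\circ$ let
\[
 E_z=\{(z_1,z_2)\in(E\setminus Z)^2:z_1+z_2=z\}.
\]
We view $E_z$ as a punctured copy of $E$ by means of $z_1$. The spaces
$H^1(E_z,\cS\boxtimes\cS)$ form a local system $\cR$ on $E^\circ$.

\begin{prop}\label{prop:conv}
Suppose that $\ker\Delta\subset\Sigma$ contains no nonzero homogeneous vector.
Let $M\subset\Sigma\otimes\Sigma$ be a subpair that is trivial at infinity. Then
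the restriction of $\cL_E(M)$ to $E^\circ$ is a subquotient of $\cR$.
\end{prop}

\begin{proof}
Subscripts $1,2$ indicate operators on the two factors, and operators without
subscripts are those of $\Sigma\otimes\Sigma$. We abbreviate $p_i(z_i)$ to $p_i$
and $G_i(z_i)$ to $G_i$. By Poincar\'e duality, $\cR_z$ is the Borel--Moore
homology group $H_1^{BM}(E_z,\cS\boxtimes\cS)$.

\emph{Construction of cycles.} We have $N=N_1+N_2+N_1N_2$ and $N_i^2=0$. Thus
$2N_1N_2m=N^2m=0$ for $m\in M$. This says that $m$, read in the upper frames of
both factors, is the zero section of $\cS\boxtimes\cS$. Since $M=A_1A_2M$, the
same holds in the lower frames.

Both frames of $\cS$ extend to $E\setminus\ell$. For $z\in E\setminus2\ell$ the
segments $\{z_1\in\ell\}$ and $\{z_2\in\ell\}$ in $E_z$ are disjoint. Orient both
by increasing $\operatorname{Re}z_1$. Give the first the coefficient $p_1m$ and
the second the coefficient $-\bar p_2m$, read in the upper frames. These
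coefficients are locally constant away from the punctures. By the previous
paragraph they vanish near the endpoints. We obtain a Borel--Moore cycle
$c^+(z,m)$, whose class is a flat section of $\cR$ on $E\setminus2\ell$. Using
the lower frames instead gives a cycle $c^-(z,m)$.

\emph{Crossing the real axis.} Let $r\in E^\circ$ be real with $|r|<3R$. As $z$
descends vertically to $r$, the cycles $c^+(z,m)$ sweep out a Borel--Moore
$2$-chain in the total space of the family. Hence the flat continuation to $r$
is represented by the real axis with coefficient
\[
 (p_1-\bar p_2)m=(p_1p_2-\bar p_1\bar p_2)m
\]
in the upper frames. The continuation of $c^-(z,m)$ from below is given by the
same expression in the lower frames. As $z_1+z_2=r$, we have
$p_1p_2\bar p(r)=0=\bar p_1\bar p_2p(r)$. Therefore \eqref{eq:G} gives
\[
 G_1G_2(p_1p_2-\bar p_1\bar p_2)m
 =p_1p_2Am-\bar p_1\bar p_2Bm
 =(p_1p_2-\bar p_1\bar p_2)G(r)m .
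\]
So $c^+(\cdot,m)$ continues across $r$ to $c^-(\cdot,G(r)m)$. In other words,
$c^+$ and $c^-$ define a morphism $\Phi\colon\cF(M)\to\cR$ over the part of
$E^\circ$ where $|z|<3R$. Off $2\ell$ its image is spanned by the sections
$c^+(\cdot,m)$. The image thus extends to a subsystem of $\cR$ on $E^\circ$ that
is constant on $E\setminus2\ell$. This subsystem surjects onto $\cL_E(M)$
provided that $\ker\Phi\subset\ker\Delta$, which we now prove.

\emph{The kernel.} Suppose that $c^+(z,m)$ is homologous to zero. It is then the
boundary of a section $n$ of $\cS\boxtimes\cS$ on the complement of the two
segments, where this local system is constant. We choose the sign of $n$ so that
each coefficient is the value of $n$ below the segment minus its value above, in
the coordinate $z_1$. Represent $n$ by an element of $\Sigma\otimes\Sigma$ in the
upper frames. Going round the left end of $\ell$ changes frames by $A_i$, so the
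conditions along the two segments are
\begin{align*}
 A_1n&\equiv G_1(n+p_1m)=p_1A_1(n+m)+\bar p_1B_1n,\\
 A_2n&\equiv G_2(n+\bar p_2m)=p_2A_2n+\bar p_2B_2(n+m).
\end{align*}
Here $\equiv$ means equality in $\cS\boxtimes\cS$; in the $i$th line the $i$th
factor is read in the lower frame and the other in the upper frame.

Compare the first line on the two sides of a weight $\nu$. We find that
$(\pi_\nu\otimes1)(\Delta_1n+A_1m)\equiv0$. Now $\Sigma_\nu$ injects into the
fibre of $\cS$ in the upper frame, by hypothesis. The same is true in the lower
frame, because the value of $G$ just to the right of $\nu$ maps $\Sigma_\nu$ onto
itself. Summing over $\nu$, we get $\Delta_2(\Delta_1n+A_1m)=0$. In the same way
the second line gives $\Delta_1(\Delta_2n-B_2m)=0$. Subtracting,
\[
 0=(A_1\Delta_2+\Delta_1B_2)m=(A_1A_2-B_1B_2)m=\Delta m.\qedhere
\]
\end{proof}

\subsection{An orthogonal pair and its half-spin pair}\label{sec:spin}

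Let $P=\Q^6$, with basis $e_1,\dots,e_6$ and dual basis $f_1,\dots,f_6$. Put
\[
 U=\begin{pmatrix}
 1&-1&-1&1&1&0\\ 0&1&0&-1&-1&1\\ 0&0&1&-1&-1&1\\
 0&0&0&1&0&-1\\ 0&0&0&0&1&-1\\ 0&0&0&0&0&1\end{pmatrix},
 \qquad \omega=U-U^T .
\]
If $\xi,\eta$ span a symplectic plane with $\langle\xi,\eta\rangle=-1$, then
$\omega$ is the Gram matrix of
\begin{equation}\label{eq:cycles}
 \xi,\quad\eta,\quad\eta,\quad-\xi-\eta,\quad-\xi-\eta,\quad\xi .
\end{equation}
Hence $Q=\ker\omega$ has dimension $4$. We also have
\[
 v^T(U+U^T)v=(v_1+v_6)^2+(v_2-v_3)^2+(v_4-v_5)^2+(v_1-v_2-v_3+v_4+v_5-v_6)^2 ,
\]
so $H=\ker(U+U^T)$ has dimension $2$. Since $U$ is invertible, $P=Q\oplus H$. For
the bilinear form $\theta(u,v)=u^TUv$ this decomposition is orthogonal on both
sides. The form $\theta$ is symmetric and positive definite on $Q$, and it is
alternating and nondegenerate on $H$.

Fix real numbers $0=\nu_1<\nu_2<\dots<\nu_6$ such that the $32$ subsets of
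$\{\nu_2,\dots,\nu_6\}$ have distinct sums.

\begin{defn}\label{def:M}
Let $M=P^*\oplus P$, where $e_i$ has weight $\nu_i$ and $f_i$ has weight
$-\nu_i$, and let
\[
 A_M=\begin{pmatrix}U^{-T}&0\\0&U\end{pmatrix}
     \begin{pmatrix}1&\omega\\0&1\end{pmatrix},\qquad B_M=A_M^T .
\]
Let $\Pi=(U^{-1}\ \ 1)\colon M\to P$, so that $\Pi f_i=U^{-1}e_i$ and
$\Pi e_i=e_i$.
\end{defn}

\begin{lemma}\label{lem:M}
The operator $A_M-1$ strictly lowers weights, $\Delta_M=\Pi^T\omega\Pi$, and $M$
is trivial at infinity. The vector $v_0=e_1-f_1$ is fixed by $A_M$ and $B_M$.
\end{lemma}

\begin{proof}
For the first claim, the only entry in doubt is the coefficient of $f_1$ in
$A_Me_1$. This is $(U^{-1}e_1)^T\omega e_1=e_1^T\omega e_1=0$. The formula for
$\Delta_M$ follows from $U^{-T}\omega U^{-1}=U^{-T}-U^{-1}$. Multiplying out,
\[
 \Pi A_M^{-1}\Pi^T=2U^{-1}-U^{-1}\omega U^{-1}=U^{-1}(U+U^T)U^{-1}.
\]
The operator $U^{-1}\omega$ is $0$ on $Q$ and $2$ on $H$, so
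$(U+U^T)U^{-1}\omega=0$. Thus $\Delta_MA_M^{-1}\Delta_M=0$, that is, $N^2=0$.
Finally $\Pi v_0=0$, so $A_Mv_0-v_0=B_Mv_0-v_0$. This vector lies in
$M_{<0}\cap M_{>0}=0$.
\end{proof}

Let $M$ act on $\bigwedge P$ by the Clifford action $\gamma$: thus $\gamma(e_i)$
is exterior multiplication and $\gamma(f_i)$ is contraction. Give the basis
vector $e_J$, for $J\subset\{1,\dots,6\}$, the weight
$\sum_{i\in J}\nu_i-\frac12\sum_{i=1}^6\nu_i$. Put
\[
 \iota=\sum_{i<j}\omega_{ij}\gamma(f_i)\gamma(f_j),\qquad
 \tilde A=\bigl(\textstyle\bigwedge U\bigr)\exp\iota .
\]
As $\omega$ has rank $2$, we have $\exp\iota=1+\iota$. The matrix $\tilde A$ is
integral, and $\tilde A-1$ strictly lowers weights.

\begin{defn}\label{def:Sigma}
Let $\Sigma$ be the triangular pair $\bigwedge^{\rm even}P$ with $A=\tilde A$ and
$B=-\tilde A^T$. It has dimension $32$, and its $32$ weights are distinct.
\end{defn}

\begin{prop}\label{prop:sub}
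The pair $M$ is isomorphic to a subpair of $\Sigma\otimes\Sigma$.
\end{prop}

\begin{proof}
We have $[\iota,\gamma(e_j)]=\sum_i\omega_{ij}\gamma(f_i)$ and
$[\iota,\gamma(f_j)]=0$. It follows that
$\tilde A\gamma(v)\tilde A^{-1}=\gamma(A_Mv)$ for $v\in M$. Let $\tau$ exchange
each $e_i$ with $f_i$. Then $\gamma(v)^T=\gamma(\tau v)$ and
$\tau A_M^{-1}\tau=A_M^T$. So by transposing we also get
$\tilde A^T\gamma(v)\tilde A^{-T}=\gamma(B_Mv)$.

Consider the map $M\to\End\Sigma$ given by $v\mapsto\gamma(v)\gamma(v_0)$. It is
graded because $v_0$ has weight $0$. It is injective because $\gamma(v_0)^2=-1$
and no nonzero $v$ annihilates $\bigwedge^{\rm odd}P$. By Lemma \ref{lem:M} it
carries $A_M$ and $B_M$ to conjugation by $\tilde A$ and $\tilde A^T$.

Now $\Sigma$ is a half-spin representation of $\operatorname{Spin}(M)$. It has a
nondegenerate invariant pairing, under which $e_J$ pairs only with the basis
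vector indexed by the complement of $J$ \cite[Chapter III]{Ch}. These two vectors
have opposite weights. The operators $\tilde A$ and $\tilde A^T$ are products of
exponentials of nilpotent elements of the Lie algebra of
$\operatorname{Spin}(M)$, so they preserve the pairing. The resulting graded
isomorphism $\End\Sigma\cong\Sigma\otimes\Sigma$ turns the two conjugations into
$A\otimes A$ and $B\otimes B$.
\end{proof}

The next proposition is the reason that $\Sigma$ comes from a curve.

\begin{prop}\label{prop:pos}
The pair $\Sigma$ is trivial at infinity, and the symmetric matrix
$\Delta_\Sigma=\tilde A+\tilde A^T$ is positive semidefinite of rank $8$. The
images of the $e_J$ in $\Sigma/\ker\Delta_\Sigma$ have norm $2$, and the graph in
which non-orthogonal ones are joined is connected.
\end{prop}

\begin{proof}
The bilinear form with Gram matrix $\tilde A$ is
$\Theta(\psi,\psi')=(\bigwedge\theta)(\psi,(1+\iota)\psi')$. Choose a basis
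$h_1,h_2$ of $H$ with $\theta(h_1,h_2)=1$, so that $\omega(h_1,h_2)=2$. In the
decomposition $\bigwedge P=\bigwedge Q\otimes\bigwedge H$, the operator $\iota$
acts only on the second factor, and $\iota(h_1\wedge h_2)=-2$. We obtain a
decomposition
\[
 \Sigma=\bigl(\textstyle\bigwedge^{\rm odd}Q\otimes H\bigr)\oplus
 \bigl(\textstyle\bigwedge^{\rm even}Q\otimes\langle1,h_1\wedge h_2\rangle\bigr)
\]
that is orthogonal on both sides for $\Theta$. On the two summands, $\Theta$ is
the tensor product of a positive definite symmetric form of rank $8$ with,
respectively,
\[
 D=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\qquad\text{and}\qquad
 D=\begin{pmatrix}1&-2\\0&1\end{pmatrix}.
\]
In the first case $D+D^T=0$, and in the second it is positive semidefinite of
rank $1$. In both cases $(1+D^{-1}D^T)^2=0$. Since
$N=-(1+\tilde A^{-1}\tilde A^T)$, this proves the first sentence. The diagonal
entries of $\Delta_\Sigma$ are equal to $2$.

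By triangularity, distinct subsets $J,J'$ are joined as soon as
$\tilde A_{JJ'}\ne0$. Take $i<j$ in consecutive blocks of the partition
$\{1\},\{2,3\},\{4,5\},\{6\}$. Let $J=K\cup\{i\}$ and $J'=K\cup\{j\}$ with
$i,j\notin K$. Then $\tilde A_{JJ'}$ is a minor of $U$. It is a signed sum of
products $U_{ik_1}U_{k_1k_2}\cdots U_{k_nj}$ over chains
$i<k_1<\dots<k_n<j$ with the $k$'s in $K$. A chain with $n>0$ has a step inside a
block, and there $U$ vanishes. So the minor is $\pm U_{ij}\ne0$. These
transpositions $(i\,j)$ generate the symmetric group, so subsets of equal size lie
in one component. Different sizes are linked because $\iota$ is nonzero on
$\bigwedge^kP$ for $k=2,4,6$.
\end{proof}

\section{The construction in terms of curves}\label{sec:curves}

We now realize $\cL_E(M)$ by an elliptic surface and $\cL_E(\Sigma)$ by a
curve. Until Section \ref{sec:proof} the characteristic is $0$.

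\subsection{A curve whose square covers an elliptic surface}

\begin{defn}
Let $\cW$ be the variety of triples $(\alpha,\beta,c)$ of polynomials in $s$, of
degrees at most $2,3,3$, such that $4\alpha^3+27\beta^2$ vanishes at $s=0$. For a
general triple, define an elliptic curve $E$ with origin $(0,0)$ and an elliptic
surface $W\to E$ by
\[
 E:\ u^2=s\,c(s),\qquad W:\ y^2=x^3+s^2\alpha(s)x+s^3\beta(s).
\]
Let $\cV$ be the local system formed by the $H^1$ of the smooth fibres of $W$. We
identify $H^1$ with $H_1$ by Poincar\'e duality.
\end{defn}

Writing $\alpha(0)=-3\lambda^2$ and $\beta(0)=2\lambda^3$ gives a birational
parametrization of $\cW$ by $\mathbb A^{10}$, defined over $\Q$.

\begin{lemma}\label{lem:real}
There is a real point of $\cW$, generic over $\Q$, for which $\cV\cong\cL_E(M)$.
Here $M$ is the pair of Definition \ref{def:M} for suitable $\nu_i$, and $E$
satisfies the hypothesis made before Proposition \ref{prop:conv} for the
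corresponding $\Sigma$.
\end{lemma}

\begin{proof}
Choose the sign of the intersection form so that the Picard--Lefschetz formula
reads $v\mapsto v+\langle\delta,v\rangle\delta$. Consider a family of elliptic
curves over $\C$ whose singular fibres are of type $I_1$ and lie over real points
$s_1<\dots<s_n$. Suppose that the vanishing cycles $\delta_i$, along paths in the
upper half-plane, span $H_1$. By Lemma \ref{lem:mon}, the local system of the
family is that of the pair $\Q^n$ with weights $s_i$ and $B=A^T$, where $A$ is
upper unitriangular and $A_{ij}=\langle\delta_i,\delta_j\rangle$ for $i<j$.

Apply this first to $y^2=x^3-3x+2h$ over the $h$-line. The vanishing cycles
$\xi,\eta$ at $h=-1,1$ meet once. We may take $\langle\xi,\eta\rangle=-1$, so that
$A=\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$.

Now substitute $h=s(s-3)(s-6)-1$. This cubic has a local maximum greater than $1$
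and a local minimum less than $-1$. So there are six singular fibres, over real
points $0=s_1<\dots<s_6$. Follow the image under $h$ of a line just above the
real axis. It passes above $-1$ and $1$, crosses the axis on the right, and
passes below $1$ and $-1$. It then crosses on the left and passes above $-1$ and
$1$ again. The six vanishing cycles are therefore
\[
 \xi,\quad\eta,\quad B^{-1}\eta=\eta,\quad B^{-1}\xi=\xi+\eta,\quad
 B^{-1}A\xi=\xi+\eta,\quad B^{-1}A\eta=-\xi .
\]
Up to sign this is \eqref{eq:cycles}. Thus, for $(\alpha,\beta)=(-3,2h)$, the
local system of
\begin{equation}\label{eq:untwisted}
 y^2=x^3+\alpha(s)x+\beta(s)
\end{equation}
is that of the pair $(P,U,U^T)$ with weights $s_i$. This remains true for nearby
real $(\alpha,\beta)$.

The differential of $(\alpha,\beta)\mapsto4\alpha^3+27\beta^2$ at $(-3,2h)$ is
$108(\dot\alpha+h\dot\beta)$. This is a bijection onto the polynomials of degree
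at most $6$. So we may move $s_2,\dots,s_6$ independently while keeping $s_1=0$.

Let $c$ be a real cubic close to the constant $1$. Over any prescribed disc
centred at $s=0$, the flat coordinate $z=\int_0 ds/2u$ of $E$ is then close to
$\sqrt s$, and it is real for $s\ge0$. Hence an arbitrarily large disc
$|z|<5R$ embeds in $E$, and the points over $s_i$ are $z=\pm\nu_i$ with $\nu_i$
real and close to $\sqrt{s_i}$. On a nonempty open set of real parameters the
subset sums of $\nu_2,\dots,\nu_6$ are distinct. Choose a point of this set whose
ten coordinates are algebraically independent over $\Q$.

It remains to identify $\cV$. The equation of $W$ defines a family over the
$s$-line that is smooth over the simply connected set $\PP^1\setminus[0,s_6]$,
including $s=\infty$. So $\cV$ is constant on $E\setminus[-\nu_6,\nu_6]$.

On the disc, $s$ is a square, so $\cV$ is the pullback of the local system of
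\eqref{eq:untwisted}. Its fibre is $P/Q$, and the vanishing cycle at $\nu_i$ is
$e_i$. A path to $-\nu_i$ in the upper half-plane maps to a path that goes to the
left of $s=0$ and reaches $s_i$ from below. By Lemma \ref{lem:mon} the vanishing
cycle there is $U^{-1}e_i$. The monodromy at $z=0$ is the square of the
transvection in $e_1=U^{-1}e_1$. By Lemmas \ref{lem:mon} and \ref{lem:M}, the
isomorphism $\Pi\colon M/\ker\Delta_M\to P/Q$ identifies all these monodromies
with those of $\cL(M)$.
\end{proof}

\begin{prop}\label{prop:W}
For a general point of $\cW$, the surface $W$ is covered by the square of a curve
of genus at most $913$.
\end{prop}

\begin{proof}
A covering at a point generic over $\Q$ spreads out to coverings at all geometric
points of a dense open subset of $\cW_\Q$. So it suffices to treat the point of
Lemma \ref{lem:real}.

\emph{The curve.} Let $\cS=\cL_E(\Sigma)$. By Proposition \ref{prop:pos}, the
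images of the $e_J$ generate an irreducible root lattice of rank $8$ in the fibre
of $\cS$. By Lemma \ref{lem:mon}, the $32$ local monodromies are the reflections
in these roots. They generate the monodromy group $\Gamma$, which is therefore
finite. Because the graph in Proposition \ref{prop:pos} is connected, these roots
lie in a single $\Gamma$-orbit. Let $\pi\colon C\to E$ be the connected branched
cover defined by this orbit. Then $\cS$ is a quotient of $\pi_*\Q$ on
$E\setminus Z$, and hence a direct summand.

A reflection in $A_8$, $D_8$ or $E_8$ moves $30$, $50$ or $114$ roots
respectively. Each local monodromy of $\pi$ is thus a product of at most $57$
disjoint transpositions. The Riemann--Hurwitz formula gives
$2g(C)-2\le32\cdot57$, so $g(C)\le913$.

\emph{The map of local systems.} Let $\sigma\colon C\times C\to E$ be the sum of
the two maps $\pi$. Its fibres $Y_z$ over $E^\circ$ are smooth. They are
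connected, because for $z\notin2\ell$ the loops about the punctures of $E_z$
generate $\Gamma\times\Gamma$. Let $Y_z^\circ\subset Y_z$ be the inverse image of
$E_z$. Then $\cR$ is a summand of the local system of the $H^1(Y_z^\circ,\Q)$.
That local system is an extension of one with finite monodromy, coming from the
punctures, by $R^1\sigma_*\Q$.

The hypotheses of Proposition \ref{prop:conv} hold by Lemma \ref{lem:M} and
Propositions \ref{prop:sub} and \ref{prop:pos}; note that every homogeneous vector
of $\Sigma$ is a multiple of some $e_J$. So $\cV$ is a subquotient of $\cR$. The
monodromy of $\cV$ contains two noncommuting transvections, so it is infinite and
absolutely irreducible. Hence $\cV$ is a subquotient of $R^1\sigma_*\Q$. By
semisimplicity \cite[4.2.6]{De}, the space
$\operatorname{Hom}(\cV,R^1\sigma_*\Q)$ of morphisms on $E^\circ$ is nonzero.

\emph{The map of surfaces.} By the theorem of the fixed part \cite[4.1.2]{De},
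this space has a Hodge structure of weight $0$ compatible with evaluation at each
point $z$. A complex element of type $(1,-1)$ annihilates $\cV_z^{1,0}$, so it is
zero by absolute irreducibility. Every element therefore has type $(0,0)$. By
\cite[4.4.3]{De} we get a nonzero homomorphism from the relative Jacobian of
$\sigma$ to $W$ over $E^\circ$.

Let $D_z$ be the divisor cut on $Y_z$ by a fixed curve $\{\mathrm{pt}\}\times C$.
Compose the homomorphism with the map $y\mapsto(\deg\pi)\,y-D_z$ from $Y_z$ to its
Jacobian. The image of this map generates the Jacobian up to translation. So the
composite $C\times C\dashrightarrow W$ is nonconstant on $Y_z$, and it is dominant.
\end{proof}

\subsection{A K3 quotient of $W$}

In characteristic not $2$, an elliptic K3 surface with full level-$2$ structure
has an equation
\[
 X_{a,b}:\ y^2=x\,(x-a(t))\,(x-b(t)),\qquad \deg a,\deg b\le4 .
\]
The word ``general'' in Theorem \ref{thm:main} refers to the pair $(a,b)$.

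\begin{prop}\label{prop:X}
For general $(a,b)$, the surface $X_{a,b}$ is covered by the square of a curve of
genus at most $913$.
\end{prop}

\begin{proof}
The substitution $x=sb$, $y=wb$ gives $w^2=s(s-1)(sb(t)-a(t))$. This is a double
cover of $\PP^1\times\PP^1$ branched along $s=0,1,\infty$ and a curve of bidegree
$(1,4)$. For general $(a,b)$, a change of the coordinate $s$ puts it in the form
\[
 X_{c,q}:\ w^2=c(s)\,q(s,t),
\]
where $c$ is a cubic, $q$ has bidegree $(1,4)$, and the quartic $q(0,t)$ has
discriminant $0$. Such pairs $(c,q)$ form an irreducible variety. Moving the roots
of $c$ back to $0,1,\infty$ shows that a dense open subset of it accounts for a
dense open set of pairs $(a,b)$. We may therefore take $(c,q)$ general.

The Jacobian of the curve $w^2=q(s,t)$ over the $s$-line is
$y^2=x^3+\alpha x+\beta$. Here $\alpha,\beta$ are suitably normalized invariants
of degrees $2,3$ of the quartic, and $4\alpha^3+27\beta^2$ is a nonzero multiple
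of its discriminant \cite{We}. So $(\alpha,\beta,c)\in\cW$.

This point of $\cW$ is general. Indeed, by the Riemann existence theorem, any six
distinct points are the branch points of a simply branched map $\PP^1\to\PP^1$ of
degree $4$. Hence, after scaling $q$, a general sextic vanishing at $0$ occurs as
the discriminant. The pairs $(\alpha,\beta)$ that occur thus depend on six
parameters, which is the full number.

On $E$ we have $c=u^2/s$. So the base change of $X_{c,q}$ to $E$ is birational to
the base change of $w^2=s\,q(s,t)$. If $t_0$ is a root of $q(0,t)$, then
$s\,q(s,t_0)$ is a constant times $s^2$. This curve of genus $1$ therefore has a
rational point, and it is isomorphic to its Jacobian
$y^2=x^3+s^2\alpha x+s^3\beta$. Thus $W$ is birational to a double cover of
$X_{c,q}$, and Proposition \ref{prop:W} applies.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

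The remaining step is a standard specialization argument.

\begin{lemma}\label{lem:spec}
Let $\mathcal O$ be a complete discrete valuation ring with fraction field $F$ of
characteristic $0$ and algebraically closed residue field $k$. Let $\mathcal X$ be
a flat $\mathcal O$-scheme of finite type whose two fibres are geometrically
integral surfaces. If $\mathcal X_{\bar F}$ is covered in genus $g$, then
$\mathcal X_k$ is covered in genus $g$ or is covered by a ruled surface.
\end{lemma}

\begin{proof}
After a finite extension of $F$, the covering
$C_1\times C_2\dashrightarrow\mathcal X_F$ is defined over $F$ and the $C_i$ have
regular semistable models. The product of these models has only isolated
singularities of the form $xy=uv$. Blowing them up gives a regular proper model
$\mathcal Z$. Each component of $\mathcal Z_k$ is rational or is birational to a
product of two curves of genus at most $g$.

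Extend the valuation of $F(\mathcal X)$ defined by $\mathcal X_k$ to a valuation
$v$ of $F(C_1\times C_2)$. Its residue field $k(v)$ is a finite extension of
$k(\mathcal X_k)$, so it has transcendence degree $2$ over $k$. If the centre of
$v$ on $\mathcal Z$ is a component of $\mathcal Z_k$, then $k(v)$ is the function
field of that component. Otherwise $k(v)$ is the function field of a ruled
surface, by Abhyankar's theorem on prime divisors of regular local rings
\cite[Proposition 3]{Ab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement about the general surface is Proposition \ref{prop:X}. Let $X_{a,b}$
be any of the surfaces over $k$. Let $\mathcal O$ be the ring of formal power
series over $k$ in characteristic $0$, and the ring of Witt vectors otherwise. The
residue classes of $\mathcal O$ are uncountable. So the ten coefficients of $a,b$
lift to elements of $\mathcal O$ that are algebraically independent over $\Q$.
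Apply Proposition \ref{prop:X} and Lemma \ref{lem:spec} to the lifted affine
equation. A ruled surface is birational to a product of curves, and it cannot
cover a K3 surface in characteristic $0$. The theorem follows.
\end{proof}

\section{Scope of the construction}\label{sec:scope}

From now on the ground field is $\C$, and root lattices are negative definite.

An even lattice of signature $(2,r-2)$ with $r\le10$ has a primitive embedding in
the K3 lattice, unique up to isometry \cite[Theorem 2.8]{Mo}. By a \emph{Hodge
lattice} we mean such a lattice $T$ with $r\le 8$, equipped with a polarized Hodge
structure of K3 type that has no nonzero integral $(1,1)$-class. By the Torelli
theorem and the surjectivity of the period map, there is a unique K3 surface $X_T$
whose transcendental Hodge lattice is $T$.

\subsection{Transcendental lattices}

\begin{prop}\label{prop:lattice}
If $T(X)$ embeds primitively in $I_{2,6}(2)$, then $X$ has an elliptic fibration
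with full level-$2$ structure. Hence $X$ is covered in genus $913$.
\end{prop}

\begin{proof}
Let $r_1,\dots,r_{12}$ be the standard basis of $A_1^{12}$. Let $F$ be the even
lattice obtained by adjoining $\frac12(r_1+\dots+r_8)$ and
$\frac12(r_5+\dots+r_{12})$. Its only roots are the $\pm r_i$. Its discriminant
group is $(\Z/2\Z)^8$, and the element $\frac12(r_1+r_5+r_9)$ of $F^\vee$ has
nonintegral norm.

A $2$-elementary discriminant form is determined by its length, its signature
modulo $8$, and whether it takes only integral values \cite[Section 3.6]{Ni79}. So
$\HH+F$ and $I_{2,6}(2)$ have opposite discriminant forms, and they are orthogonal
complements in the K3 lattice. By the uniqueness of the embedding of $T(X)$, the
lattice $\Pic X$ contains $\HH+F$ primitively.

Up to sign and reflections, $\HH$ is spanned by the fibre and zero section of an
elliptic fibration. The Mordell--Weil group is $\HH^\perp/L$, where $L$ is the
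root sublattice of $\HH^\perp\subset\Pic X$ \cite[Section 11]{SS}. The lattice
$L\cap F$ is primitive in $L$ and is spanned over $\Q$ by roots. It is therefore
generated by roots \cite[VI.1.7, Proposition 24]{Bo}, and so it equals $A_1^{12}$.
Thus the Mordell--Weil group contains $F/A_1^{12}\cong(\Z/2\Z)^2$.
\end{proof}

The general $X_{a,b}$ has twelve fibres of type $I_2$, so its Picard number is at
least $14$. The proposition shows that the family has generic Picard number
exactly $14$, and six moduli.

\begin{example}
For every $d>0$, the lattice $\langle2\rangle+\langle2d\rangle+I_{0,4}$ embeds
primitively in $\HH^2+I_{0,4}\cong I_{2,6}$. So all K3 surfaces with
transcendental lattice $\langle4\rangle+\langle4d\rangle+\langle-2\rangle^4$ are
covered in genus $913$. The even Clifford algebra of this lattice has centre
$\Q(\sqrt{-d})$. Every imaginary quadratic field therefore occurs for some covered
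family of Picard number $16$. The fields in \cite{Pa} and \cite{ILP} are
$\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$.
\end{example}

To go further we use two known sources of maps between K3 surfaces. Put
$\Lambda_0=\HH^3+E_8(2)$.

\begin{thm}\label{thm:maps}
Let $T$ be a Hodge lattice.
\begin{enumerate}
\item \textup{(\cite[Proposition 3.1]{Ma})} If $T'\subset T$ has finite index,
 then $X_{T'}$ covers $X_T$.
\item \textup{(\cite{Ni91}; see \cite[Proposition 2.1]{Ma})} Given a primitive
 embedding $T\subset\Lambda_0$, put $T'=((T\otimes\Q)\cap\Lambda_0^\vee)(2)$.
 Then $X_T$ covers $X_{T'}$, with degree $2$.
\end{enumerate}
\end{thm}

Both $I_{2,6}$ and $\Lambda_0$ are unique in their genus: the first is indefinite
and unimodular, and for the second see \cite[Corollary 1.13.3]{Ni79}. Embeddings
in them can therefore be constructed locally. A subscript $p$ will denote the
tensor product with $\Z_p$.

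\begin{lemma}\label{lem:global}
Let $\Lambda$ be unique in its genus, and suppose that $T\otimes\R$ embeds in
$\Lambda\otimes\R$. Suppose given isometric embeddings
$j_p\colon T\otimes\Q_p\to\Lambda\otimes\Q_p$ for all $p$, with
$j_p^{-1}\Lambda_p=T_p$ for almost all $p$. Then there is an isometric embedding
$j\colon T\otimes\Q\to\Lambda\otimes\Q$ such that
$j^{-1}\Lambda_p=j_p^{-1}\Lambda_p$ and
$j^{-1}\Lambda_p^\vee=j_p^{-1}\Lambda_p^\vee$ for all $p$.
\end{lemma}

\begin{proof}
The Hasse--Minkowski theorem gives a rational embedding $j$. It has the required
properties at all but finitely many primes. At each remaining prime, Witt's theorem
gives an isometry $g_p$ of $\Lambda\otimes\Q_p$ with $j=g_pj_p$. Replace
$\Lambda_p$ by $g_p\Lambda_p$ at these primes. The new lattice is in the genus of
$\Lambda$, so it is isometric to $\Lambda$.
\end{proof}

The next lemma belongs to Nikulin's theory of compositions of double covers
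\cite{Ni91}. We prove the case that we need.

\begin{lemma}\label{lem:two}
If $T_0$ is a Hodge lattice of rank at most $5$, then $X_{T_0(2)}$ covers
$X_{T_0(2^m)}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
We first describe one step. Let $T$ be a Hodge lattice with basis
$e_1,\dots,e_r$. Let $J$ be a set of at most two indices whose complement has at
most three elements. Suppose that
\begin{equation}\label{eq:step}
 (e_i,T)\subset2\Z\quad\text{and}\quad(e_i,e_i)\in4\Z\qquad\text{for all }i\in J.
\end{equation}
We claim that $X_T$ covers $X_{T'}$, where $T'$ is obtained by halving the $e_i$
with $i\in J$ and then doubling the form.

Number the basis so that $J$ comes last. Put $m_i=2$ for $i\in J$ and $m_i=1$
otherwise. In distinct summands of $\Lambda'=\HH^3+\HH(2)^4$, choose isotropic
bases $u_i,u_i^*$ with $(u_i,u_i^*)=m_i$. Then
\begin{equation}\label{eq:embed}
 e_i\longmapsto u_i+\frac{(e_i,e_i)}{2m_i}\,u_i^*
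 +\sum_{j<i}\frac{(e_i,e_j)}{m_j}\,u_j^*
\end{equation}
is a primitive isometric embedding. By \eqref{eq:step}, the $e_i/m_i$ lie in
$\Lambda'^\vee$. The coefficients of the $u_i$ show that they form a basis of
$(T\otimes\Q)\cap\Lambda'^\vee$. Since $E_8$ and $\HH^4$ are isometric over every
$\Z_p$, so are $\Lambda_0$ and $\Lambda'$. The claim now follows from Lemma
\ref{lem:global} and Theorem \ref{thm:maps}(2).

Start from $T_0(2)$ and perform five steps, with
\[
 J=\{1,2\},\quad\{3,4\},\quad\{5,1\},\quad\{2,3\},\quad\{4,5\},
\]
ignoring indices greater than $r$. Suppose that $e_i$ has been halved $h_i$ times
after $k$ steps. The $(i,j)$ entry of the Gram matrix is then $2^{1+k-h_i-h_j}$
times that of $T_0$. For $k=0,\dots,5$ the vectors $(h_i)$ are
\[
 00000,\quad11000,\quad11110,\quad21111,\quad22211,\quad22222 .
\]
For $k<5$ we have $h_i+h_j\le k$ for all $j$ and all $i$ in the next set $J$. As
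$T_0$ is even, \eqref{eq:step} holds each time. The final lattice is $T_0(4)$.
Now repeat the argument with $T_0(2)$ in place of $T_0$, and so on.
\end{proof}

\subsection{Picard number $17$}

\begin{proof}[Proof of Theorem \ref{thm:17}]
Let $T=T(X)$, of rank $r\le5$, and let $p$ be odd. If $r=5$ and
$p^3\nmid\det T$, then the form modulo $p$ has rank at least $3$, so it contains a
hyperbolic plane. This justifies the remark in the statement.

We have $(I_{2,6})_p\cong\HH_p^4$. A $\Z_p$-lattice of rank $n$ embeds primitively
in $\HH_p^n$, by \eqref{eq:embed} with all $m_i=1$. If $r=5$, then $T_p$ has $\HH_p$
as an orthogonal summand, by the hypothesis and Hensel's lemma. So in all cases
$T_p$ embeds primitively in $(I_{2,6})_p$. The same is true of $T(2)_p$.

For the prime $2$, note that $I_{2,6}\cong\HH^2+I_{0,4}$ contains the primitive
even sublattice $L=\HH^2+A_3$ of rank $7$. A nondegenerate quadratic space over
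$\Q_2$ embeds in $L\otimes\Q_2$ if its dimension is at most $4$. It also embeds if
its dimension is $5$ and its determinant is not $-\det L$ modulo squares
\cite[63:21]{OM}. For $r=5$ the determinants of $T$ and $T(2)$ differ by the
nonsquare $2^5$. So $T(2^\epsilon)\otimes\Q_2$ embeds in $L\otimes\Q_2$ for some
$\epsilon\in\{0,1\}$.

Apply Lemma \ref{lem:global} to these local embeddings of $T(2^\epsilon)$, and put
$T_0=j^{-1}I_{2,6}$. This lattice is primitive in $I_{2,6}$. It is even, because
$L$ is even and primitive. It agrees with $T(2^\epsilon)$ at all odd primes, and
it inherits a Hodge structure from $T$.

By Proposition \ref{prop:lattice}, $X_{T_0(2)}$ is covered in genus $913$. By
Lemma \ref{lem:two}, so is $X_{T_0(2^m)}$ for every $m\ge1$. For large $n$ the
group $2^nT_0$ is contained in $T$ with finite index. With the form of $T$, it is
Hodge isometric to $T_0(2^{2n-\epsilon})$. Theorem \ref{thm:maps}(1) completes the
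proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isog}]
Put $T=T(X)$. The forms $\langle2,2\rangle$ and $\langle1,1\rangle$ are isometric
over $\Q$, and hence so are $I_{2,6}(2)$ and $I_{2,6}$. Given a rational
embedding, let $T'=(T\otimes\Q)\cap I_{2,6}(2)$. Proposition \ref{prop:lattice}
applies to $X_{T'}$. By Theorem \ref{thm:maps}(1), $X_{T\cap T'}$ covers both $X$
and $X_{T'}$.

Now let $T$ have rank $5$, and let $T'$ be a maximal even overlattice. Then $X$
covers $X_{T'}$. For odd $p$, diagonalize $T'_p$. By maximality no diagonal entry
is divisible by $p^2$, so $T'_p=L_0+L'(p)$ with $L_0$ and $L'$ unimodular. The
reduction of $L'$ modulo $p$ is anisotropic, since a lift of an isotropic vector
could be divided by $p$. Hence $L'$ has rank at most $2$ and
$p^3\nmid\det T'$. Theorem \ref{thm:17} applies to $X_{T'}$.
\end{proof}

\begin{remark}\label{rem:limits}
We do not know whether every K3 surface of Picard number $17$ is covered by the
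square of a curve. The hypothesis of Theorem \ref{thm:17} describes exactly those
that can be reached from Proposition \ref{prop:lattice} by the maps of Theorem
\ref{thm:maps}.

To see this, let $p$ be odd and let $V$ be a five-dimensional subspace of
$\HH^4\otimes\mathbb F_p$. Its radical $K$ has dimension at most $3$. If
$\dim K=3$, then $V/K=K^\perp/K$ is a hyperbolic plane. Otherwise $V/K$ has
dimension at least $3$ and contains one. So $T_p\supset\HH_p$ for every primitive
$T\subset I_{2,6}(2)$ of rank $5$. This property is preserved by passing to an
overlattice and by the operation in Theorem \ref{thm:maps}(2).

Our method thus says nothing about $T=(\HH^2+\langle-2\rangle)(p)$. By Theorem
\ref{thm:isog}, a positive answer in Picard number $17$ to Shafarevich's question
on rational maps of K3 surfaces \cite[Problem 1.1]{Ma} would remove the
hypothesis.
\end{remark}

\section{K3 surfaces with $15$ nodes}\label{sec:nodes}

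The Picard lattices of these surfaces are studied in \cite{GS}. We need only the
orthogonal complement of the $15$ curves, which we compute in the course of the
proof.

\begin{proof}[Proof of Theorem \ref{thm:nodes}]
Let $L$ be the primitive closure in $H^2(X,\Z)$ of the lattice $A_1^{15}$ spanned
by the curves. Then $L/A_1^{15}$ is a binary code of length $15$, say of dimension
$k$. All its nonzero words have weight $8$ \cite{Ni75}. Counting nonzero entries
gives $8(2^k-1)\le15\cdot2^{k-1}$, so $k\le4$.

The discriminant group of $L$ is $(\Z/2\Z)^{15-2k}$. It is also that of $L^\perp$,
which has rank $7$. Hence $k=4$, and $L^\perp(\frac12)$ is unimodular of signature
$(3,4)$. Therefore $L^\perp\cong I_{3,4}(2)$.

As a vector of $I_{3,4}$, the class $h$ is primitive of norm $d$. It is not
characteristic, since characteristic vectors have norm $\equiv-1\pmod8$. By Wall's
theorem \cite{Wa}, the primitive noncharacteristic vectors of a given norm in
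$I_{3,4}$ form a single orbit under the orthogonal group. Write
$I_{3,4}\cong L'+I_{2,3}$, where $L'=\HH$ for even $d$ and $L'=I_{1,1}$ for odd
$d$. The lattice $L'$ has a primitive vector of norm $d$, so we may assume that
$h\in L'$. Thus
\[
 h^\perp\cong\langle-d\rangle+I_{2,3}.
\]
Since $d\not\equiv0,4,7\pmod8$, the theorem of Legendre and Gauss expresses $d$ as
a sum of three squares with no common factor. So $\langle-d\rangle$ embeds
primitively in $I_{0,3}$, and $h^\perp$ embeds primitively in $I_{2,6}$. As $T(X)$
is primitive in $h^\perp(2)$, Proposition \ref{prop:lattice} applies.

For a sextic surface, take $h$ to be the hyperplane class. It has $h^2=6$, so it
is primitive and $d=3$.
\end{proof}

\end{document}
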